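# An Exact 1/q² Cascade in Randomly Shaken Quantum Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Yin argued that periodic shaking gives an ideal gas in a box a $1/q^2$ momentum tail. Smooth shaking cannot produce such a tail from a state of finite energy. We prove that Brownian shaking, obtained as a limit of rapid random reversals, does produce it, and that the tail then carries a constant flux. In one dimension, at every time $t>0$, the momentum distribution obeys $q^2n(q,t)\to L\Pi(t)/2D$. Here $L$ is the length of the box, $D$ is its diffusion constant, and $\Pi$ is the rate at which particles escape to infinite momentum. The law holds for all shaking strengths, all initial states of finite energy, bosons and fermions, and smooth pair interactions of any strength. The whole gas passes through the cascade, exponentially fast. For an ideal gas fed at zero momentum, we find the steady state in closed form.

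---

A cascade carries a conserved quantity from large scales to small ones. Its signature is a power law whose amplitude is set by the flux. Shaken Bose gases in box traps display such power laws [2]. Their fluxes have been measured [3], and an empirical relation between amplitude and flux has been found [4]. In one dimension, a $q^{-2}$ range has been reported for a weakly driven interacting gas [5]. These results rest on experiment, the Gross–Pitaevskii equation or kinetic theory. Experiments on a driven noninteracting gas with disorder show a random walk in energy instead [6].

Ho and Yin [1] sought a power law that follows from the Schrödinger equation alone. They argued that a periodically shaken ideal gas has a $1/q^2$ tail. They also conjectured that it belongs to a "cascade continuum" extending over all interaction strengths. They obtained neither a general amplitude nor a flux.

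This paper has two aims. **I.** We show that the tail is absent for smooth shaking, but present for Brownian shaking, with an amplitude fixed exactly by a nonzero flux. **II.** We show that the same law, with the same constant, holds for smooth interactions of any strength. For this class of gases and drives, that establishes a cascade continuum.

The closest earlier model we know is Holevo's quantum diffusion on a half-line [7]. It has our dissipative term and loses probability, but it has no kinetic energy and is solved by images. Our use of a negative power of the energy to measure flux parallels rigorous work on Kraichnan's passive scalar [8,9], where a power-law spectrum is also tied to anomalous loss.

***Smooth shaking gives no $1/q^2$ tail:*** Set $\hbar=2M=L=1$, and let the box occupy $a(t)<x<a(t)+1$. In the frame of the box,

$$\partial_t\psi=-iH\psi+\dot a\,\partial_x\psi, \tag{1}$$

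where $H=-\partial_x^2$ on $(0,1)$ with Dirichlet conditions. This translation does not change the momentum distribution

$$n(q,t)=\langle e^{iqx}|\rho(t)|e^{iqx}\rangle ,$$

where $\rho$ is the one-body density matrix.

Write $\psi=e^{i\dot ax/2}\eta$. Up to a phase, $\eta$ evolves with $H+\ddot ax/2$, so $\|\eta'\|$ grows at a rate of at most $|\ddot a|/2$. The energy therefore stays finite whenever $\dot a$ has locally bounded variation. Since $\psi$ vanishes at the walls, $iq\tilde\psi(q)$ is the Fourier transform of $\psi'$, and so $q^2n\to0$. If $\psi''$ is square integrable, then

$$\tilde\psi(q)=\frac{\psi'(1)e^{-iq}-\psi'(0)}{q^2}+o(q^{-2}),$$

which is the $q^{-4}$ tail known for static walls [10].

The $1/q$ terms found in Ref. [1] for individual frequency modes come from the values of those modes at the ends of the integration interval. When the ends are placed at the actual walls, these values sum to zero.

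***The randomly shaken box:*** Let $\dot a=v\,\varepsilon(t)$, where $\varepsilon=\pm1$ starts with equal probabilities and changes sign at Poisson times of rate $\gamma$. We let $\gamma\to\infty$ at fixed $D=v^2/2\gamma$, so that $a(t)$ becomes Brownian with variance $2Dt$ [11]. For each finite $\gamma$, every history is unitary and has finite energy. The limit $\gamma\to\infty$ is taken before $q\to\infty$, as the limit of large Reynolds number is in turbulence.

The gas consists of $N_0$ identical bosons or fermions with a real, even, smooth pair potential $V$. Its initial state has finite mean energy and is independent of $\varepsilon$. Let $\rho^\gamma(t)$ be the one-body density matrix averaged over histories.

**Theorem.** *Every sequence $\gamma\to\infty$ has a subsequence along which $\rho^\gamma(t)$ converges weakly to some $\rho(t)$ for all $t$. For $V=0$ the whole family converges. For every $D>0$ and every such limit, the following hold.*

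**(A)** *The number $N(t)={\rm Tr}\rho(t)$ is continuously differentiable for $t>0$. With $\Pi=-dN/dt$, the operator $H^{1/2}\rho(t)H^{1/2}-\Pi(t)/2D$ is compact. With $L$ restored,*

$$\lim_{|q|\to\infty}q^2\,n(q,t)=\frac{L\,\Pi(t)}{2D}\qquad(t>0). \tag{2}$$

**(B)** *$N(t)$ decreases strictly as long as it is positive, and $N(t)\le Ce^{-\nu t}$ for some $\nu>0$. For $V=0$, $\Pi(t)>0$ at every $t>0$. For every $V$,*

$$\lim_{|q|\to\infty}q^2\int_0^\infty n(q,t)\,dt=\frac{N_0L}{2D}. \tag{3}$$

**(C)** *If the limiting ideal gas is fed at rate $\Pi_0$ in the uniform orbital, it tends exponentially fast to the steady state $\rho=(\Pi_0/2D)H^{-1}$.*

Weak convergence includes convergence of $n(q,t)$ at each $q$. The difference $N_0-N(t)$ counts the particles whose momentum diverges with $\gamma$. The proof follows, with three lemmas established in the Supplemental Materials.

Put $X=(x+y-1)/2$ and $r=x-y$. The limiting equation for the kernel $\rho(x,y)$ is

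$$\dot\rho=\mathcal L\rho+\sigma,\qquad \mathcal L=\partial_X(D\partial_X+2i\partial_r), \tag{4}$$

where the source $\sigma$ accounts for interactions. The boundary condition is contained in the weak form: for $\phi,\chi\in{\rm dom}\,H$,

$$\langle\phi|\mathcal L\rho|\chi\rangle=-(D+i)\langle H\phi|\rho|\chi\rangle-(D-i)\langle\phi|\rho|H\chi\rangle+2D\langle\phi'|\rho|\chi'\rangle. \tag{5}$$

A *solution* satisfies these matrix equations in integrated form, with $\rho$ and $\sigma$ Hermitian and locally bounded in trace norm. For a Lipschitz kernel vanishing on the boundary of the square, Eq. (5) agrees with Eq. (4) by integration by parts.

Write $\rho^{[b]}=e^{ibx}\rho e^{-ibx}$. Extend $V$ from $[-1,1]$ to a smooth even periodic function $\sum_pV_pe^{ipx}$, and set

$$\Lambda\rho=(N_0-1)\sum_p|V_p|\,(\rho+\rho^{[p]}).$$

A solution is *admissible* if $\rho\ge0$, ${\rm Tr}\,\sigma=0$ and $\pm\sigma\le\Lambda\rho$.

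**Lemma 1.** *A solution is determined by its initial value and its source. Subsequential limits of $\rho^\gamma$ exist and are admissible.*

*Moreover, weight the histories by $e^{\mu[a(t)-a(t_0)]}$ for $t\ge t_0$. Along a further subsequence, the weighted averages have a limit $\rho^\mu$. With $b=-D\mu$, the operator $e^{-D\mu^2(t-t_0)}\rho^\mu(t)^{[b]}$ is an admissible solution starting from $\rho(t_0)^{[b]}$.*

For $V=0$, the lemma defines a semigroup $S_t$ that preserves positivity and does not increase the trace. By uniqueness, it is the minimal semigroup of Davies [12], and every solution obeys

$$\rho(t)=S_t\rho(0)+\int_0^tS_{t-u}\sigma(u)\,du. \tag{6}$$

*1. An exact steady cascade:* The box states are $u_k=\sqrt2\sin kx$, with $k=\pi,2\pi,\dots$. The functions $w_k=\sqrt2\cos kx$ and $w_0=1$ form a second orthonormal basis. The Green function $G_\kappa=(H+\kappa^2)^{-1}$ has kernel

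$$G_\kappa=\frac{\cosh\kappa(1-|r|)-\cosh2\kappa X}{2\kappa\sinh\kappa}. \tag{7}$$

Since $\mathcal L$ annihilates functions of $r$,

$$-\mathcal LG_\kappa=2D\,W_\kappa,\qquad W_\kappa=\frac{\kappa\cosh\kappa(x+y-1)}{\sinh\kappa}. \tag{8}$$

The operator $W_\kappa$ is positive, with trace one and rank at most two. At $\kappa=0$ we have $W_0=|w_0\rangle\langle w_0|$ and

$$G\equiv H^{-1}=\tfrac14(1-|r|)^2-X^2,\qquad \langle e^{iqx}|G|e^{iqx}\rangle=\frac1{q^2}-\frac{2(1-\cos q)}{q^4}. \tag{9}$$

Thus $\Pi_0G/2D$ is an exact steady state for the source $\Pi_0W_0$. By Eqs. (6) and (8), $S_tG_\kappa$ decreases with $t$.

This suggests measuring states against $G$. Let $\mathcal B$ be the space of Hermitian operators $\rho=G^{1/2}AG^{1/2}$ with $A$ bounded. Its norm $\|\rho\|_*=\|A\|$ is the least $C$ such that $\pm\rho\le CG$. Since $S_tG\le G$, the map $S_t$ is a contraction on $\mathcal B$.

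Let $\mathcal B_0$ be the subspace with $A$ compact. It contains all states of finite energy. Let $\mathcal B_1=\mathbb RG\oplus\mathcal B_0$, and let $c(\rho)$ denote the coefficient of $G$. As $|q|\to\infty$, the vectors $qG^{1/2}e^{iqx}$ tend weakly to zero, and their norms increase toward at most one and have limit one, by Eq. (9). Hence

$$q^2\langle e^{iqx}|\rho|e^{iqx}\rangle\to c(\rho)\qquad(\rho\in\mathcal B_1). \tag{10}$$

*2. Flux and amplitude:* The diagonal elements of Eq. (4) are

$$\dot\rho_{kk}=-2Dk^2\big(\rho_{kk}-\langle w_k|\rho|w_k\rangle\big)+\sigma_{kk}. \tag{11}$$

Multiply by $\kappa^2/(k^2+\kappa^2)$ and sum over $k$. The Neumann Green function is Eq. (7) with a plus sign in the numerator, so it exceeds $G_\kappa$ by $W_\kappa/\kappa^2$. This gives

$$\frac d{dt}{\rm Tr}(\kappa^2G_\kappa\rho)=-2D\kappa^2{\rm Tr}(W_\kappa\rho)+{\rm Tr}(\kappa^2G_\kappa\sigma). \tag{12}$$

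The trace on the left counts particles with $k\lesssim\kappa$. The nonnegative quantity $2D\kappa^2{\rm Tr}(W_\kappa\rho)$ is therefore the flux through the scale $\kappa$.

Applied to the steady state, Eq. (12) gives $\kappa^2{\rm Tr}(W_\kappa G)=\kappa^2\langle w_0|G_\kappa|w_0\rangle$. This is at most one and tends to one. Also $\kappa^2\langle u_k|W_\kappa|u_k\rangle=O(1/\kappa)$ for each $k$. Hence $\kappa^2{\rm Tr}(W_\kappa\rho)\to c(\rho)$ on $\mathcal B_1$, so the flux becomes independent of scale.

For a solution that is locally bounded in $\mathcal B$ and lies in $\mathcal B_1$ for $t>0$, dominated convergence now gives

$${\rm Tr}\rho(t)-{\rm Tr}\rho(0)=\int_0^t\big[{\rm Tr}\,\sigma-2D\,c(\rho)\big]\,du. \tag{13}$$

*3. Approach to the power law:* It remains to show that the evolution drives every state into $\mathcal B_1$. The key step is to solve the stationary problem, which we do by conformal mapping.

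**Lemma 2.** *Let $\sigma=G$, or let $\sigma=P^{[b]}$ with $P$ a Hermitian polynomial kernel. Then $-\mathcal LY=\sigma$ has a solution $Y\in\mathcal B_1$. For fixed $P$, ${\rm Tr}\,Y\to0$ as $b\to\infty$.*

For $\sigma=G$, Eq. (6) gives

$$t\,S_tG\le\int_0^tS_uG\,du=Y-S_tY\le2\|Y\|_*G .$$

The norm of $S_t$ on $\mathcal B$ is thus less than one for large $t$, and so decays exponentially. This proves (C). It also shows that $R=\int_0^\infty S_t\,dt$ is bounded on $\mathcal B$, and that $Y=R\sigma$ in Lemma 2.

For positive polynomial $P$ and $s>0$, we have $s\,{\rm Tr}\,S_sP^{[b]}\le{\rm Tr}\,RP^{[b]}\to0$. Such kernels approximate $G$ in trace norm. Therefore

$$\delta_b(s)\equiv{\rm Tr}\,S_sG^{[b]}\to0\qquad(b\to\infty). \tag{14}$$

In words, a strongly boosted gas is lost quickly.

**Lemma 3.** *Let $T=R$, or let $T=S_s$ with $s>0$. Let $E_\kappa$ project on the box states with $k\le\kappa$. Then $T\mathcal B\subset\mathcal B_1$, and*

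$$\|T(\rho-E_\kappa\rho E_\kappa)\|_*\le\epsilon_\kappa\|\rho\|_*,\qquad \epsilon_\kappa\to0\ \ (\kappa\to\infty).$$

*4. Interactions and the proof of (A):* Multiplication by $e^{ipx}$ has norm $O(1+|p|)$ on $H_0^1(0,1)$. So $\Lambda$ is bounded both on $\mathcal B$ and on the trace class. Let $\lambda$ bound both norms.

Take an admissible solution starting in $\mathcal B$. Insert $\sigma\le\Lambda\rho$ in Eq. (6) and iterate. The remainder after $m$ steps has trace $O((\lambda t)^m/m!)$, which tends to zero. Hence

$$\|\rho(t+s)\|_*\le e^{\lambda s}\|\rho(t)\|_*,\qquad \|\rho(t+s)-S_s\rho(t)\|_*\le(e^{\lambda s}-1)\|\rho(t)\|_*. \tag{15}$$

It follows that $S_s\rho(t-s)\to\rho(t)$ in $\mathcal B$ as $s\to0$, locally uniformly in $t>0$. By Lemma 3, $S_s\rho(t-s)$ lies in $\mathcal B_1$. It is also norm-continuous in $t$, by Lemma 3 and the continuity of each matrix element of $\rho$. So $\rho$ is a continuous curve in $\mathcal B_1$ for $t>0$.

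Since ${\rm Tr}\,\sigma=0$, Eq. (13) gives $\Pi=2Dc(\rho)$. Equation (10) then gives Eq. (2). This proves (A).

*5. The flux does not vanish:* A box with a large drift sweeps up the gas, whatever the interaction. We compare this situation with the actual one by exponential weighting, as in the Cameron–Martin formula.

Fix $t_0\ge0$ and $s>0$ with $e^{\lambda s}\le5/4$, so that $\lambda s\le1/4$. Write $N=N(t_0)$ and $\xi=\|\rho(t_0)\|_*$. Let $\tilde\rho$ be the admissible solution obtained from $\rho^\mu$ in Lemma 1. A boost only shifts $q$. By item 4, the momentum distribution of $\rho^\mu$ therefore has the tail coefficient

$$c_\mu(t)=e^{D\mu^2(t-t_0)}c(\tilde\rho(t)).$$

Put $\ell_\mu=2D\int_{t_0}^{t_0+s}c_\mu\,dt$, so that $\ell_0=N-N(t_0+s)$.

The Schwarz inequality for the average over histories holds at each $q$ and $\gamma$. In the limit it gives

$$c_\mu^2\le c_0\,c_{2\mu},\qquad\text{and hence}\qquad\ell_\mu^2\le\ell_0\,\ell_{2\mu}. \tag{16}$$

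Equation (13) gives $\ell_{2\mu}\le KN$, with $K=e^{4D\mu^2s}$. Equations (6), (13) and (14) give

$$\ell_\mu\ge N-{\rm Tr}\tilde\rho(t_0+s)\ge(1-\lambda s)N-\delta_b\,\xi .$$

Since $\sqrt{\ell_0KN}\le K\ell_0+N/4$, we obtain

$$K\ell_0\ge N/2-\delta_b\,\xi. \tag{17}$$

If $N>0$, choosing $b$ large gives $\ell_0>0$. As $s$ may be arbitrarily small, $N$ decreases strictly.

Next fix $s$, and choose $\kappa$ in Lemma 3 so that $\epsilon_\kappa\le1/4$. Note that $\|E_\kappa\rho E_\kappa\|_*\le\kappa^2N$. Equations (15) and (17) then show that over one time step $s$,

$$\xi_{\rm new}\le\tfrac12\xi+\kappa^2N,\qquad N_{\rm new}\le\frac{\delta_b}K\,\xi+\Big(1-\frac1{2K}\Big)N. \tag{18}$$

Choose $b$ so that $4\kappa^2\delta_b<1$. The nonnegative matrix in Eq. (18) then has spectral radius less than one, and it does not depend on $t_0$. So $N(t)$ and $\|\rho(t)\|_*$ decay exponentially. Since $q^2n\le\|\rho\|_*$, Eq. (3) follows from Eq. (2) by dominated convergence.

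Finally let $V=0$, and suppose that $\Pi(t)=0$ at some $t>0$. Equation (16), with $t_0=t-u$, gives $c(S_u[\rho(t-u)^{[b]}])=0$ for all $b$ and all $0<u<t$. Given $\delta>0$, continuity provides an $s$ such that $\rho(t-u)\ge\rho(t)-\delta G$ for $u\le s$. Integrating over $0<u<s$ and using Eq. (13), we find

$$N(t)-{\rm Tr}\,S_s[\rho(t)^{[b]}]\le\delta\,{\rm Tr}\,G .$$

Let $b\to\infty$ and then $\delta\to0$. This gives $N(t)=0$, which is impossible because Eq. (11) implies $\rho_{kk}(t)\ge e^{-2Dk^2t}\rho_{kk}(0)$. This proves (B). ∎

***Final remarks:*** The constant in Eq. (2) involves neither $\hbar$, the mass, the statistics nor the interaction. These affect the tail only through $\Pi(t)$, which can be measured separately by counting lost atoms, as in Ref. [3]. For the ideal gas, the mean lifetime of a particle placed in the uniform orbital is ${\rm Tr}\,G/2D=L^2/12D$.

If a rectangular box is shaken independently along three axes, the averaged evolution of an ideal gas factorizes. For a Fermi sea or a condensate, the theorem then gives the $(q_xq_yq_z)^{-2}$ tail proposed in Ref. [1], with a positive coefficient at every $t>0$.

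The theorem concerns averages over histories. It does not cover contact interactions, and it does not estimate the width of the $q^{-2}$ range at finite $\gamma$. For $V\ne0$ we have not shown that the limit is unique, only that every limit obeys (A) and (B).

### References

[1] T.-L. Ho and X. Y. Yin, arXiv:1611.00062.

[2] N. Navon, A. L. Gaunt, R. P. Smith and Z. Hadzibabic, Nature **539**, 72 (2016).

[3] N. Navon *et al.*, Science **366**, 382 (2019).

[4] Y. Jiang *et al.*, arXiv:2602.06131.

[5] M. Ballu, R. Dubessy, A. Perrin, H. Perrin and A. Minguzzi, arXiv:2603.24832.

[6] G. Martirosyan *et al.*, arXiv:2304.06697; Y. Zhang *et al.*, arXiv:2309.12308.

[7] A. S. Holevo, arXiv:1706.04866; I. Siemon, A. S. Holevo and R. F. Werner, arXiv:1707.02266.

[8] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[9] L. Galeati, F. Grotto and M. Maurelli, arXiv:2407.16668; T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211; K. Rowan, arXiv:2512.02853.

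[10] B. De Bruyne *et al.*, arXiv:2104.05068; G. Aupetit-Diallo *et al.*, arXiv:2302.02828.

[11] M. Kac, Rocky Mountain J. Math. **4**, 497 (1974).

[12] E. B. Davies, Rep. Math. Phys. **11**, 169 (1977).

[13] G. S. Litvinchuk, *Solvability Theory of Boundary Value Problems and Singular Integral Equations with Shift* (Kluwer, 2000).

[14] N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, 1953).

---

# Supplemental Materials

## (I) The Brownian limit: proof of Lemma 1

**Uniqueness.** Let $\rho$ solve Eq. (4) with zero initial value and zero source. In the box basis, Eq. (5) gives

$$\rho(t)=2D\int_0^tT_{t-s}\,\rho(s)\,T_{t-s}^\dagger\,ds,\qquad T_\tau=\sum_{k>0}k\,e^{-(D+i)k^2\tau}|u_k\rangle\langle w_k| .$$

Let $m_k(s)\ge0$ be the diagonal elements of $|\rho(s)|$ in the basis $w_k$. Take trace norms and integrate over $0<t<t_1$:

$$\int_0^{t_1}\sum_{k\ge0}m_k(s)\,ds\le\int_0^{t_1}\sum_{k>0}\big(1-e^{-2Dk^2(t_1-s)}\big)m_k(s)\,ds .$$

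This forces every $m_k$ to vanish almost everywhere. Hence $\rho=0$.

**The interaction term.** For a single history, the one-body density matrix obeys $\dot\rho=-i[H,\rho]+\dot a\,\partial_X\rho+\sigma$, where

$$\sigma=-i\sum_pV_p\,[e^{ipx},\tau_p],\qquad\tau_p={\rm Tr}_2(e^{-ipx_2}\rho_2). \tag{S1}$$

Here $\rho_2$ is the two-body density matrix, with trace $N_0(N_0-1)$. The Schwarz inequality gives

$$2|\langle\phi|\tau_p|\chi\rangle|\le(N_0-1)\big(\langle\phi|\rho|\phi\rangle+\langle\chi|\rho|\chi\rangle\big),$$

and therefore $\pm\sigma\le\Lambda\rho$. Both this inequality and the form (S1) survive averaging with positive weights.

**A uniform bound.** We treat the weighted and unweighted averages together, the latter being the case $\mu=t_0=0$. The mean weight $m(t)$ satisfies $\ddot m+2\gamma\dot m=\mu^2v^2m$, with $m=1$ and $\dot m=0$ at $t_0$. It is nondecreasing, so $\dot m\le D\mu^2m$. All averaged operators are thus locally bounded in trace norm, uniformly in $\gamma$.

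Let $\rho_\pm$ and $\sigma_\pm$ be the contributions of histories with $\varepsilon(t)=\pm1$. The Markov property gives, in Duhamel form,

$$\dot\rho_\pm=-i[H\pm iv\partial_x,\rho_\pm]\pm\mu v\rho_\pm+\gamma(\rho_\mp-\rho_\pm)+\sigma_\pm .$$

Set $\rho=\rho_++\rho_-$ and $j=v(\rho_+-\rho_-)$. Then

$$\dot\rho=-i[H,\rho]+(\partial_X+\mu)j+\sigma, \tag{S2}$$

$$j+\frac{\partial_tj+i[H,j]}{2\gamma}=D(\partial_X+\mu)\rho+\frac Dv(\sigma_+-\sigma_-). \tag{S3}$$

These equations are tested on ${\rm dom}\,H$, with $\langle\phi|\partial_Xj|\chi\rangle=-\langle\phi'|j|\chi\rangle-\langle\phi|j|\chi'\rangle$.

The operators $H\pm iv\partial_x$ are self-adjoint on ${\rm dom}\,H$, so their flows preserve the Hilbert–Schmidt norm $\|\cdot\|_2$. Hence

$$\frac d{dt}\Big(\|\rho\|_2^2+\frac{\|j\|_2^2}{v^2}\Big)=-\frac2D\|j\|_2^2+4\mu\,{\rm Tr}(\rho j)+4\sum_\pm{\rm Tr}(\rho_\pm\sigma_\pm).$$

It follows that $\int\|j\|_2^2\,dt$ is bounded on finite intervals, uniformly in $\gamma$.

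**Passing to the limit.** By Eq. (S2), the matrix elements of $\rho$ are equicontinuous. Along a subsequence, $\rho(t)$ therefore converges weakly for every $t$. We may also assume that $j$ and the averaged $\tau_p$ converge weakly as locally square-integrable functions of time with Hilbert–Schmidt values.

The trace-norm bounds, positivity and $\pm\sigma\le\Lambda\rho$ all persist. The limiting source has the form (S1) with trace-class $\tau_p$, so it is traceless. Equation (S2) holds in the limit, and Eq. (S3) becomes $j=D(\partial_X+\mu)\rho$.

We must still recover the boundary condition. Integrate these two equations against a test function of time, keeping the same names for the operators. For fixed $\chi\in{\rm dom}\,H$, Eq. (S2) gives

$$|\langle H\phi|\rho\chi\rangle|\le C\|\phi'\|\qquad\text{for all }\phi\in{\rm dom}\,H.$$

Thus $\rho\chi\in H^1_0$. The equation for $j$ now reads $j\chi=D[(\rho\chi)'-\rho\chi'+\mu\rho\chi]$. Pair it with $\phi'$ and integrate by parts, using the vanishing of $\rho\chi$ at the walls:

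$$\langle\phi'|j|\chi\rangle=D\big[\langle H\phi|\rho|\chi\rangle-\langle\phi'|\rho|\chi'\rangle+\mu\langle\phi'|\rho|\chi\rangle\big].$$

Inserting this identity and its adjoint in Eq. (S2) gives

$$\dot\rho=\mathcal L\rho+2D\mu\,\partial_X\rho+D\mu^2\rho+\sigma .$$

Finally, Eq. (5) implies $\mathcal L(\rho^{[b]})=(\mathcal L\rho-2b\,\partial_X\rho)^{[b]}$, and $\Lambda$ commutes with boosts. The choice $b=-D\mu$ and the factor $e^{-D\mu^2(t-t_0)}$ therefore remove the extra terms. For $V=0$ the source vanishes, so uniqueness gives convergence of the whole family. ∎

## (II) The stationary problem: proof of Lemma 2

In the variable $z=X+iDr/2$, the unit square becomes a rhombus $\Omega$ with vertices $\pm1/2$ and $\pm iD/2$. Its right and left boundaries are

$$z_\pm(r)=\pm\tfrac12(1-|r|)+\tfrac i2Dr,\qquad-1\le r\le1 .$$

Since $\mathcal M\equiv D\partial_X+2i\partial_r=2D\partial_{\bar z}$, the operator $\mathcal L=\partial_X\mathcal M$ annihilates both holomorphic functions of $z$ and functions of $r$.

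**A particular solution.** We first solve $-\mathcal LY_0=\sigma$ without boundary conditions.

- For polynomial $\sigma$, integrate in $X$ and in $\bar z$.
- For $\sigma=e^{ibr}P$ with $b\neq0$, choose a polynomial $P_1$ with $\partial_XP_1=P$. Take the finite sum $Y_0=e^{ibr}\sum_{n\ge0}(2b)^{-n-1}\mathcal M^nP_1$.
- For $\sigma=G$, the only non-polynomial term is $-|r|/2$. It contributes $Xr|r|/8i$ to $Y_0$.

In each case, $Y_0$ is $C^1$ and is smooth on each closed half $\pm r\ge0$.

We seek $Y=Y_0+g(z)+f(r)$ with $g$ holomorphic. Set $f(r)=-(Y_0+g)(z_+(r))$. Then $Y$ vanishes on the whole boundary provided that

$$g(z_+(r))-g(z_-(r))=h(r)\equiv Y_0(z_-(r))-Y_0(z_+(r)). \tag{S4}$$

The function $h$ is continuous, is smooth on $[-1,0]$ and on $[0,1]$, and vanishes at $\pm1$. Equation (S4) is a boundary problem with shift, which we solve by the classical method of conformal gluing [13].

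**Gluing the two boundaries.** Map the right half of $\Omega$, a triangle, conformally onto the upper half-plane. Send $-iD/2$, $1/2$ and $iD/2$ to $-1$, $0$ and $1$. Reflection across $X=0$ extends this to a conformal map $\zeta$ from $\Omega$ onto the sphere slit along $[-1,1]$. It satisfies $\zeta(z_\pm(r))=s(r)\pm i0$, with $s$ increasing.

By Schwarz reflection, $\zeta$ continues analytically across the open sides, with nonzero derivative. Near a vertex $z_*$, the difference $\zeta-\zeta(z_*)$ is an analytic function of $(z-z_*)^\alpha$ with a simple zero. With $\theta=\arctan D$, the exponents are

$$\alpha=\frac{\pi}{2\theta}\ \text{ at }\pm\tfrac12,\qquad\alpha=\frac{2\pi}{\pi-2\theta}\ \text{ at }\pm\tfrac{iD}2 .$$

Both exceed one for every $D>0$.

We use the Plemelj–Privalov theorem [14]. The Cauchy integral of a compactly supported Hölder function is continuous up to the real axis from each side, and its jump is that function. For fixed support and exponent, it is bounded by a constant times the Hölder norm. Thus

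$$g(z)=\frac1{2\pi i}\int_{-1}^1\frac{h(r(s))\,ds}{s-\zeta(z)} \tag{S5}$$

solves Eq. (S4). By the theorems of Morera and Liouville, any other solution continuous on $\bar\Omega$ differs from it by a constant.

**Regularity at the vertices.** We choose a polynomial $g_0$ such that $h_1=h-[g_0(z_+)-g_0(z_-)]$ vanishes to second order at $r=0$ and $r=\pm1$, from each side. At $r=\pm1$, this fixes $g_0'(\pm iD/2)$. At $r=0$, it requires $g_0(\frac12)-g_0(-\frac12)=h(0)$ and

$$(\mp1+iD)\,g_0'(\tfrac12)-(\pm1+iD)\,g_0'(-\tfrac12)=2h'(0^\pm).$$

This system has determinant $4iD\ne0$, so Hermite interpolation provides $g_0$. Up to a constant, $g-g_0=\Gamma(\zeta(z))$, where $\Gamma$ is the Cauchy integral of $\eta(s)=h_1(r(s))$, extended by zero.

Fix $\beta>1$ smaller than 2 and smaller than both values of $\alpha$. Near $s_*=\zeta(z_*)$, put $\vartheta=\beta/\alpha<1$. Then $|\eta^{(n)}(s)|\le C|s-s_*|^{\vartheta-n}$ for $n\le3$. We claim that

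$$|\Gamma^{(n)}(\zeta)|\le C\,\Delta^{\vartheta-n},\qquad\Delta=|\zeta-s_*|,\quad n=1,2. \tag{S6}$$

To see this, split $\eta$ with a smooth cutoff that equals one for $\Delta/2\le|s-s_*|\le2\Delta$ and is supported in $\Delta/4\le|s-s_*|\le4\Delta$.

- After rescaling by $\Delta$, the cut-off part is $\Delta^\vartheta$ times a function with fixed support and bounded $C^3$ norm. Its Cauchy integral has two bounded derivatives.
- The remaining part contributes at most $C\int|s-s_*|^\vartheta(\Delta+|s-s_*|)^{-n-1}ds\le C'\Delta^{\vartheta-n}$.

This proves Eq. (S6). By the chain rule, $g$ is $C^1$ on $\bar\Omega$, and $|g''|\le C|z-z_*|^{\beta-2}$ near each vertex. Away from the vertices, $g$ is smooth up to the boundary.

**Membership in $\mathcal B_1$.** The kernel $Y$ is Lipschitz, vanishes on the boundary, and solves $-\mathcal LY=\sigma$. Its gradient jumps only on $r=0$, through $f'$. Since $\partial_x\partial_y=\frac14\partial_X^2-\partial_r^2$,

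$$\partial_x\partial_yY=c\,\delta(x-y)+F(x,y),\qquad c=f'(0^-)-f'(0^+).$$

Here $|F|\le C\,d(r)^{\beta-2}$, where $d(r)$ is the distance from $r$ to $\{0,\pm1\}$.

This bound is integrable in $r$. The part of $F$ with $d(r)<\epsilon$ therefore has small operator norm by Schur's test, and the rest is Hilbert–Schmidt. So $F$ is compact. Two integrations by parts give

$$kl\,\langle u_k|Y|u_l\rangle=c\,\delta_{kl}+\langle w_k|F|w_l\rangle .$$

The Hermitian part of $Y$ thus lies in $\mathcal B_1$, and it solves the same equation.

**Large boosts.** For $\sigma=e^{ibr}P$, both $Y_0$ and $h$ are $O(1/b)$, while $h'=O(1)$. The Hölder-$\frac12$ norm of $h$ is therefore $O(b^{-1/2})$. Since $r(s)$ is Hölder, Eq. (S5) gives $\sup|Y|=O(b^{-1/2})$. The trace of a trace-class operator with continuous kernel is the integral of its diagonal, so ${\rm Tr}\,Y\to0$. ∎

## (III) Smoothing by the cascade: proof of Lemma 3

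Polynomial kernels vanishing on the boundary are dense in $\mathcal B_0$. Lemma 2 and the boundedness of $R$ therefore give $R\mathcal B_1\subset\mathcal B_1$.

We first show that $\|RG_\kappa\|_*\to0$. The operator $G_\kappa$ lies in $\mathcal B_1$, and $RG_\kappa$ is a stationary solution with source $G_\kappa$. By Eq. (13),

$$c(RG_\kappa)={\rm Tr}\,G_\kappa/2D\to0 .$$

The positive operators $A_\kappa=H^{1/2}(RG_\kappa)H^{1/2}$ decrease with $\kappa$. Their matrix elements tend to zero by dominated convergence, because ${\rm Tr}\,S_tG_\kappa\le\min({\rm Tr}\,G_\kappa,{\rm Tr}\,S_tG)$. For $\kappa\ge\kappa_0$ and any $m$, positivity gives

$$\|A_\kappa\|\le2\|E_mA_\kappa E_m\|+2\|(1-E_m)A_{\kappa_0}(1-E_m)\| .$$

As $\kappa\to\infty$, the first term vanishes. As $m\to\infty$, the second tends to $2c(RG_{\kappa_0})$. Letting $\kappa_0\to\infty$ proves the claim.

Since $S_tG_\kappa$ decreases with $t$, we have $s\,S_sG_\kappa\le RG_\kappa$. Hence $\|TG_\kappa\|_*\to0$ for both choices of $T$.

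Now let $\|\rho\|_*\le1$ and $\delta>0$. The Schwarz inequality and the bound $(1-E_\kappa)G\le2G_\kappa$ give

$$\pm(\rho-E_\kappa\rho E_\kappa)\le\delta G+2(1+\delta^{-1})G_\kappa .$$

Apply the positive map $T$, let $\kappa\to\infty$, and then let $\delta\to0$. This proves that $\epsilon_\kappa\to0$. Consequently $T\mathcal B$ lies in the closure of $T\mathcal B_0$, and in particular $R\mathcal B\subset\mathcal B_1$.

For $T=S_s$, take $\rho$ of finite rank, built from smooth functions with compact support in $(0,1)$. Such operators are dense in $\mathcal B_0$, and $\mathcal L\rho$ is of the same kind. By Eq. (6), $\rho=-R\mathcal L\rho$. Therefore

$$S_s\rho=-R\,S_s\mathcal L\rho\in R\mathcal B\subset\mathcal B_1 ,$$

and so $S_s\mathcal B\subset\mathcal B_1$. ∎
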